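\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Minimizing the covariance loss by greedy rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random vector $X$ in the Euclidean unit ball of $\R^m$. Jain, Sah,
and Sawhney proved that conditioning on a suitable partition of $\R^m$ into at
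most $k$ sets changes the covariance matrix of $X$ by $O(1/\sqrt{\log k})$ in
the Frobenius norm. We give a short and elementary proof of their theorem in the
stronger form
\[
\|\Cov(X)-\Cov(\E[X\mid\cF])\|_{\Fr}^2
\le \|\Cov(X)-\Cov(\E[X\mid\cF])\|_{\op}\le \frac{6}{\log k},
\]
where $\cF$ is generated by the partition. The order $1/\log k$ is optimal.

The partition is found deterministically, by repeatedly rounding along the
direction in which the error is largest. A single telescoping sum bounds both
the error and the number of parts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $X$ is a bounded random vector in $\R^m$ with covariance matrix
$\Sigma_X$. A finite Borel partition of $\R^m$ generates a sigma-algebra $\cF$,
and $Y=\E[X\mid\cF]$ is obtained by moving $X$ to the mean of the part that
contains it. Since $X-Y$ is uncorrelated with $Y$, we have the law of total
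covariance
\begin{equation}\label{eq:total}
\Sigma_X-\Sigma_Y=\E(X-Y)(X-Y)^T.
\end{equation}
This positive semidefinite matrix is called the \emph{covariance loss}. We write
$\|\cdot\|_{\Fr}$ for the Frobenius norm, $\|\cdot\|_{\op}$ for the operator
norm, and $\log$ for the natural logarithm.

In their work on private synthetic data, Boedihardjo, Strohmer, and Vershynin
\cite{BSV21} asked how small the loss can be made with $k$ parts when
$\|X\|_2\le1$. They achieved $O(\sqrt{\log\log k/\log k})$ in the Frobenius
norm, for every dimension $m$. Jain, Sah, and Sawhney \cite[Theorem~1.1]{JSS22}
then obtained the optimal bound
\begin{equation}\label{eq:JSS}
\|\Sigma_X-\Sigma_Y\|_{\Fr}\le \frac{C}{\sqrt{\log k}}.
\end{equation}
Their proof reduces the dimension by principal component analysis, sorts the
remaining mass into three cases, and treats the hardest case by randomized
rounding and concentration. For Boolean data they gave a separate argument
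through the pinning lemma.

The simplest earlier proof of \eqref{eq:JSS} that we know of is in a second
paper of Boedihardjo, Strohmer, and Vershynin \cite{BSV23}. It bounds the loss by
the $L^2$ error in approximating the kernel $\ip{X}{X'}$, where $X'$ is an
independent copy of $X$. That error is controlled for unit vectors using random
Gaussian hyperplanes and Grothendieck's identity, and the general case is reduced
to unit vectors by adding coordinates.

We give a direct proof which needs no auxiliary randomness, no reduction to a
special case, and nothing beyond the spectral theorem and the least-squares
property of conditional expectation. It also bounds the loss in every direction.

\begin{theorem}\label{thm:main}
Suppose that $\|X\|_2\le1$ almost surely, and let $k\ge3$. Then $\R^m$ has a
partition into at most $k$ Borel sets, generating a sigma-algebra $\cF$, such
that $Y=\E[X\mid\cF]$ obeys
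\[
\|\Sigma_X-\Sigma_Y\|_{\Fr}^2\le\|\Sigma_X-\Sigma_Y\|_{\op}\le\frac{6}{\log k}.
\]
In particular, \eqref{eq:JSS} holds with $C=\sqrt6$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. To our knowledge the operator norm bound
is new; \eqref{eq:JSS} by itself gives only $O(1/\sqrt{\log k})$ in that norm.
The closest statement we know of is a decomposition theorem of Eldan
\cite{Eld20}, reproved by El Alaoui and Montanari \cite{EM22}. It implies that
conditioning on a Gaussian perturbation of $X$ can make the loss at most $1/t$ in
operator norm while revealing mutual information $O(t)$.
Theorem~\ref{thm:main} achieves this tradeoff with a finite partition.

The ingredients of the proof have familiar sources. Correcting the worst
direction and charging the correction to a squared norm is the energy argument of
Frieze and Kannan \cite{FK99}. The update is a step of matching pursuit
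\cite{MZ93} with a quantized coefficient, as in \cite{GVT98}, except that one
direction is chosen for the whole distribution. Counting the possible outputs by
bounding the total size of the updates is in the spirit of Zhang's covering
number estimates from mistake bounds \cite{Zha02}. No result from these works is
used in the proof.

\begin{remark}
By \cite[Proposition~3.14]{BSV21}, there is an absolute constant $c>0$ such that,
for each $k\ge3$, some $X$ in a Euclidean unit ball has
$\|\Sigma_X-\Sigma_Y\|_{\Fr}\ge c/\sqrt{\log k}$ for all partitions into at most
$k$ sets. The first inequality of Theorem~\ref{thm:main} holds for every
partition, so the order $1/\log k$ in the second cannot be improved.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also recovers, up to the constant, the $L^2$ kernel
estimate of \cite{BSV23}. Let $(X',Y')$ be an independent copy of $(X,Y)$, and
write
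\[
\ip{X}{X'}-\ip{Y}{Y'}=\ip{X-Y}{X'}+\ip{Y}{X'-Y'}.
\]
By \eqref{eq:total} and independence, each term on the right has second moment at
most $\|\Sigma_X-\Sigma_Y\|_{\op}$. So the left side has $L^2$ norm at most
$2\sqrt{6/\log k}$.
\end{remark}

\subsection{Applications to anonymous synthetic data}\label{sec:application}

Given records $x_1,\dots,x_n$ in the unit ball, one can group them into blocks of
size at least $s$ and release, in place of each $x_i$, the mean $y_i$ of its
block. The released data are then $s$-anonymous \cite{Swe02}. For
$s=\lfloor n/k\rfloor$, the accuracy guarantees of \cite{BSV21,JSS22} concern the
Frobenius norm of the loss. Theorem~\ref{thm:main} gives the following sharper
guarantee for the variance of each linear statistic.

Let $9\le k\le n$. Apply the theorem to the empirical distribution with
$\ell=\lfloor\sqrt k\rfloor$ parts. Cut each part into blocks of size $s$,
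leaving fewer than $s$ records over. There is at least one block, since
$n/\ell\ge s$. Add all the leftover records to a single block, which then has
size at most $(\ell+1)s\le 2n/\sqrt k$. For a unit vector $u$, the variance lost
in direction $u$ is
\[
\frac1n\sum_{i=1}^n\ip{x_i-y_i}{u}^2
\le\frac{6}{\log\ell}+\frac{2}{\sqrt k}=O\Big(\frac1{\log k}\Big).
\]
Indeed, the mean of a block minimizes the sum of squared deviations. The sum can
therefore only grow if we replace $y_i$ by $0$ on the enlarged block, and by the
mean of the original part on every other block.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
\label{sec:proof}

Rounding to a fixed grid makes the error small in each coordinate, but these
errors can be correlated and add up along some other direction. We therefore
choose the directions one at a time, always taking the worst one, and do not
require them to be orthogonal. Because we round toward zero, the residual of
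every point shrinks at every step, and this limits the number of outcomes.

Section~\ref{sec:key} analyzes this procedure, and Section~\ref{sec:finish}
deduces the theorem.

\subsection{Key estimate}\label{sec:key}

We work at the scale where the coefficients are rounded to integers.

\begin{proposition}\label{prop:key}
Let $r\ge1$ be an integer, and let $W$ be a random vector in $\R^m$ with
$\|W\|_2^2\le r$ almost surely. There is a Borel map $q\colon\R^m\to\R^m$, taking
at most $6^r$ values, such that
\[
\E\ip{W-q(W)}{u}^2\le2\qquad\text{for every unit vector }u.
\]
\end{proposition}

\begin{proof}
Regard $W$ as the identity map on the ball $B=\{x:\|x\|_2^2\le r\}$, equipped
with the law of $W$. All the random variables below are then Borel functions on
$B$. Put $R_0=W$. For $j=1,\dots,r$, choose a non-random unit vector $u_j$
maximizing $\E\ip{R_{j-1}}{u_j}^2$, and set
\[
T_j=\ip{R_{j-1}}{u_j},\qquad
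N_j=\sgn(T_j)\lfloor|T_j|\rfloor,\qquad
R_j=R_{j-1}-N_ju_j.
\]
Step $j$ changes only the component along $u_j$, from $T_j$ to $T_j-N_j$, so
\[
D_j:=\|R_{j-1}\|_2^2-\|R_j\|_2^2=T_j^2-(T_j-N_j)^2=N_j^2+2N_j(T_j-N_j).
\]
Since $|T_j-N_j|<1$, we have $D_j\ge T_j^2-1$. Since $N_j(T_j-N_j)\ge0$ and $N_j$
is an integer, we also have $D_j\ge|N_j|$. The sum of the $D_j$ telescopes and is
at most $\|W\|_2^2\le r$. Hence, at every point of $B$,
\begin{equation}\label{eq:two}
\sum_{j=1}^rT_j^2\le2r\qquad\text{and}\qquad\sum_{j=1}^r|N_j|\le r.
\end{equation}

By the first inequality in \eqref{eq:two}, we can fix an index $j$ with
$\E T_j^2\le2$. Define $q=\sum_{i<j}N_iu_i$ on $B$, and $q=q(0)$ outside $B$.
Then $W-q(W)=R_{j-1}$, and the choice of $u_j$ gives
$\E\ip{R_{j-1}}{u}^2\le\E T_j^2\le2$ for every unit vector $u$.

By the second inequality in \eqref{eq:two}, each value of $q$ is determined by a
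vector $(N_1,\dots,N_r)\in\Z^r$ of $\ell_1$-norm at most $r$. There are at most
$6^r$ such vectors, because each contributes at least $2^{-r}$ to
\[
\sum_{a\in\Z^r}2^{-\|a\|_1}=\Big(\sum_{b\in\Z}2^{-|b|}\Big)^r=3^r.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any partition, the matrix $A=\Sigma_X-\Sigma_Y$ is positive semidefinite by
\eqref{eq:total}, and $\tr A\le\tr\Sigma_X\le1$. Its eigenvalues $\lambda_i$
therefore satisfy
\[
\|A\|_{\Fr}^2=\sum_i\lambda_i^2\le\max_i\lambda_i=\|A\|_{\op}\le1.
\]
This proves the first inequality, and also the second when $\log k\le6$.

For $\log k>6$, let $r=\lceil(\log k)/3\rceil$. Then $r\le(\log k)/2$, so
$6^r\le e^{2r}\le k$. Take $q$ from Proposition~\ref{prop:key} with
$W=\sqrt r\,X$, and partition $\R^m$ into the level sets of
$x\mapsto q(\sqrt r\,x)$. There are at most $k$ of them. For a unit vector $u$,
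the variable $\ip{Y}{u}$ is the best $\cF$-measurable approximation to
$\ip{X}{u}$ in $L^2$, and $q(W)$ is $\cF$-measurable. Thus
\[
u^TAu=\E\ip{X-Y}{u}^2\le\frac1r\,\E\ip{W-q(W)}{u}^2\le\frac2r\le\frac6{\log k}.
\qedhere
\]
\end{proof}

\begin{remark}
The vector $u_j$ is a top eigenvector of $\E R_{j-1}R_{j-1}^T$. For a data set of
$n$ points, the construction is thus a deterministic algorithm with $O(\log k)$
rounds, each using $O(nm^2)$ arithmetic operations and one eigenvector
computation. Approximate eigenvectors suffice: if each $u_j$ attains half of the
maximum, Proposition~\ref{prop:key} holds with $4$ in place of $2$.
\end{remark}

\end{document}
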